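# Mean-Energy Protection and Long-Time Behavior of the Geometric Phase of a Driven Dissipative Qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

The kinematic geometric phase (GP) of a periodically driven spin-boson model is derived from the microscopic Hamiltonian at weak coupling $\alpha$, with an error bound that holds at all times. The treatment covers any continuous nonresonant waveform and any harmonic bath with an integrable correlation function. The leading bath-induced shift is a product of a Floquet golden-rule rate and the difference $E$ between the mean energies of the two Floquet states. For $E\neq0$ the unitary GP is generically lost at times of order $\alpha^{-1/2}$. For $E=0$ it survives to times of order $\alpha^{-1}$, for every initial state, spectral density and temperature, and this scaling is optimal. A monochromatic field reaches $E=0$ at every frequency, and the protected phase is not restricted to $0$ or $\pi$. At late times the GP per cycle approaches an Aharonov–Anandan phase, whose first correction is given explicitly. Under weak resonant driving, this limit jumps when the Ohmic cutoff crosses twice the tunneling energy.

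## I. INTRODUCTION

A geometric phase records the shape of the path followed by a quantum state [1,2]. In an open system that path is bent by the environment, and the resulting change is commonly measured with the kinematic phase of Tong *et al.* [3]. Weak-coupling corrections are known for undriven qubits [4–6] and for adiabatic interferometry [7]. Studies of particular driven models show that an external field can reduce the correction [8,9].

Recently, Arora [10] simulated a symmetric spin-boson model in which the field and an Ohmic bath act on the same coordinate. The dependence of the GP on amplitude, frequency and cutoff was interpreted qualitatively as *Floquet spectral steering*: the drive selects the frequencies at which the bath is sampled. No formula linking those frequencies to the GP was obtained, and a general protection protocol was left open.

Exact protection is known in Jaynes–Cummings and Tavis–Cummings models [11,12]. The mechanism identified by Zynda, Villar and Lombardo [12] is a chiral symmetry. It applies to a special family of initial states at zero temperature, and it fixes the phase at $0$ or $\pi$.

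The question addressed here is: ***For how long can a periodic drive preserve a nonquantized GP, if neither the bath nor the initial state is known?***

The answer follows from a closed expression for the GP that remains accurate through and beyond relaxation. Its derivation adapts the Gaussian-bath estimates of Nathan and Rudner [13] (see also Refs. [14,15]) and combines them with averaging in the spirit of Davies [16].

The protective condition turns out to be a vanishing dynamical phase of the Floquet states. This condition is familiar from nonadiabatic geometric gates and from composite pulses that compensate amplitude errors [17,18]. To my knowledge, its role for the dissipative GP, the optimal lifetime and the time-uniform formula are new.

Section II sets up the model and an exact expression for the phase shift. Section III introduces the Floquet quantities. Section IV states and discusses the results, and Sec. V gives their limitations. The longer proofs are in the appendices.

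## II. THEORY

### A. Driven spin-boson model

With $\hbar=1$, the Hamiltonian is

$$
H(t)=H_S(t)-\tfrac12\sigma_zB+\sum_k\omega_kb_k^\dagger b_k,\qquad H_S(t)=-\tfrac12[\Delta\sigma_x+f(t)\sigma_z],\tag{1}
$$

where $B=\sum_kc_k(b_k+b_k^\dagger)$. The field $f$ is continuous, with period $T_D=2\pi/\Omega$. Reference [10] takes $f=A\cos\Omega t$. Initially the qubit is in a pure state $|\chi_0\rangle$, uncorrelated with a thermal bath at inverse temperature $\beta\le\infty$.

Let $U(t)$ be the propagator of $H_S$, and let $\boldsymbol\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices in a fixed basis, chosen in Sec. III. The interaction picture is used throughout:

$$
U^\dagger\sigma_zU=\mathbf m(t)\cdot\boldsymbol\sigma,\qquad U^\dagger H_SU=-\tfrac12\mathbf h(t)\cdot\boldsymbol\sigma,\qquad \rho(t)=\tfrac12[1+\mathbf r(t)\cdot\boldsymbol\sigma].\tag{2}
$$

The direction of the Bloch vector is $\mathbf n=\mathbf r/|\mathbf r|$, with initial value $\mathbf n_0$. The projector perpendicular to $\mathbf n$ is $P_{\mathbf n}$.

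### B. Bath parameters and reduced dynamics

The spectral density $J(\omega)=\sum_kc_k^2\delta(\omega-\omega_k)$ is taken in the continuum limit and equals $\alpha$ times a fixed function. The correlation function is

$$
C(\tau)=C'+iC''=\int_0^\infty d\omega\,J(\omega)\left[\coth\tfrac{\beta\omega}{2}\cos\omega\tau-i\sin\omega\tau\right].\tag{3}
$$

It is assumed that $C(0)$ is finite and that $C$ is integrable. Define

$$
g=\int_0^\infty|C|\,d\tau,\qquad \eta=\int_0^\infty|C(\tau)|\min(\tau,1/g)\,d\tau.\tag{4}
$$

Then $g\propto\alpha$ and $\alpha=O(\eta)$. By dominated convergence, $\eta\to0$ as $\alpha\to0$. If $\tau C(\tau)$ is integrable, $\eta=O(\alpha)$.

For the bath of Ref. [10], $J=2\alpha\omega e^{-\omega/\omega_c}$, two integrations by parts in Eq. (3) give $C=O(\alpha/\tau^2)$. Hence $\eta=O(\alpha\ln\alpha^{-1})$. The first moment of $|C|$ diverges for this bath, which is why $\eta$ replaces the moments used in Refs. [13,15].

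**Lemma 1** (Appendix A). *At any coupling and at all times, the exact Bloch vector satisfies $|\dot{\mathbf r}|\le g$ and*

$$
\dot{\mathbf r}=\mathbf m\times(\mathbf k_t\times\mathbf r)+\mathbf m\times\mathbf l_t+\boldsymbol\xi,\qquad|\boldsymbol\xi|\le2g\min(\eta,gt),\tag{5}
$$

*where $\mathbf k_t=\int_0^tC'(\tau)\,\mathbf m(t-\tau)\,d\tau$ and $\mathbf l_t=\int_0^tC''(\tau)\,\mathbf m(t-\tau)\,d\tau$.*

The symbols $\mathbf k(t)$ and $\mathbf l(t)$ denote the same integrals extended to $\tau=\infty$.

### C. Dissipative geometric phase and its bath-induced shift

For a pure initial state, and as long as $\mathbf r\ne0$, the Tong phase involves only the dominant eigenvector $\varphi(t)$ of the laboratory-frame density matrix [3]:

$$
\gamma_D=\arg\langle\varphi(0)|\varphi(t)\rangle+i\int_0^t\langle\varphi|\dot\varphi\rangle\,ds .
$$

Write $\varphi=U\chi$, so that $\chi$ has Bloch vector $\mathbf n$. Then

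$$
\gamma_D(t)=\arg\langle\chi_0|U(t)|\chi(t)\rangle-\frac12\int_0^t\mathbf h\cdot\mathbf n\,ds+i\int_0^t\langle\chi|\dot\chi\rangle\,ds.\tag{6}
$$

The unitary phase $\gamma_U$ is the case $\chi(t)=\chi_0$, with overlap $Z_U(t)=\langle\chi_0|U(t)|\chi_0\rangle$. Phases are understood modulo $2\pi$, and the shift $\Delta\gamma=\gamma_D-\gamma_U$ is taken in $(-\pi,\pi]$.

In the parallel-transport gauge, $\dot\chi=\frac12(\dot{\mathbf n}\cdot\boldsymbol\sigma)\chi$ and the last term of Eq. (6) vanishes. An integration by parts then gives the exact identity

$$
\Delta\gamma(t)=\arg\frac{\langle\chi_0|U(t)|\chi(t)\rangle}{Z_U(t)}-\frac12\int_0^tds\;\dot{\mathbf n}(s)\cdot\int_s^t\mathbf h(u)\,du.\tag{7}
$$

At fixed $t$ with $Z_U\ne0$, Lemma 1 gives $\mathbf r-\mathbf n_0=O(\alpha)$ and $\boldsymbol\xi=O(\alpha^2)$. Inserting Eq. (5) into Eq. (7) yields

$$
\begin{aligned}
\Delta\gamma(t)&=\int_0^tds\;\mathbf w(s)\cdot P_{\mathbf n_0}\big[(\mathbf m\cdot\mathbf n_0)\,\mathbf k_s+\mathbf m\times\mathbf l_s\big]+O(\alpha^2),\\
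\mathbf w(s)&=\frac12\,\mathrm{Im}\frac{\langle\chi_0|U(t)\boldsymbol\sigma|\chi_0\rangle}{Z_U(t)}-\frac12\int_s^t\mathbf h\,du .
\end{aligned}\tag{8}
$$

At $t=T_D$, this is the weak-coupling slope of the one-cycle shift studied in Ref. [10]. Subtracting its value for $f=0$ gives the non-additivity measure of that work to first order. Equation (8) is not uniform in $t$, and longer times require the Floquet structure.

## III. FLOQUET PICTURE OF THE DRIVE–BATH INTERPLAY

### A. Floquet dressing and mean energies

Choose the basis $|\pm\rangle$ so that $U(t)|\pm\rangle=e^{\pm i\varepsilon t/2}|u_\pm(t)\rangle$ with periodic $u_\pm$. The drive is assumed *nonresonant*, in the sense that

$$
2\varepsilon\notin\Omega\mathbb Z.\tag{9}
$$

This condition does not exclude $\Omega=\Delta$.

For any vector write $a_\perp=a_1+ia_2$, and let $\omega_n=\varepsilon+n\Omega$. Then

$$
m_\perp=\sum_n\mu_ne^{i\omega_nt},\qquad m_3\equiv\zeta=\sum_n\zeta_ne^{in\Omega t},\qquad h_\perp=\sum_nh_ne^{i\omega_nt},\tag{10}
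$$

and $h_3$ is periodic.

A function will be called *quasiperiodic* if it is a finite sum of terms $e^{ij\varepsilon t}p(t)$, with $j\in\mathbb Z$ and $p$ continuous and $T_D$-periodic. Such a function has a time average $\langle\cdot\rangle$, and its mean-free part has a bounded quasiperiodic primitive. For a single term $F$, this is clear if $e^{ij\varepsilon T_D}=1$. Otherwise the primitive is $(1-e^{-ij\varepsilon T_D})^{-1}\int_{t-T_D}^tF$. In particular,

$$
\mathbf h=E\,\mathbf e_3+\dot{\mathbf W},\qquad\langle\mathbf W\rangle=0,\qquad W_{\max}=\sup_t|\mathbf W|<\infty.\tag{11}
$$

The Floquet states have mean energies $\mp E/2$. Their Aharonov–Anandan (AA) phases are $\pm\gamma_+$, where [2,19]

$$
\gamma_+=\tfrac12(\varepsilon-E)T_D.\tag{12}
$$

The quantities $E$, $\mathbf W$ and $\gamma_+$ belong to the isolated qubit.

### B. Spectral sampling of the bath

Let $\mathcal K(\omega)$ and $\mathcal L(\omega)$ be the transforms $\int_0^\infty d\tau\,e^{-i\omega\tau}(\cdot)$ of $C'$ and $C''$. With $J$ extended as an odd function, their absorptive parts are

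$$
\mathrm{Re}\,\mathcal K=\tfrac\pi2J\coth\tfrac{\beta\omega}2,\qquad \mathrm{Im}\,\mathcal L=\tfrac\pi2J .
$$

The dispersive parts $\mathrm{Im}\,\mathcal K$ and $\mathrm{Re}\,\mathcal L$ are the corresponding Hilbert transforms. The usual Floquet–Markov coefficients [20], all proportional to $\alpha$, are

$$
\begin{aligned}
\Gamma_1&=\sum_n|\mu_n|^2\,\mathrm{Re}\,\mathcal K(\omega_n),&\Gamma_2&=\frac{\Gamma_1}2+\sum_n|\zeta_n|^2\,\mathrm{Re}\,\mathcal K(n\Omega),\\
D&=\frac\pi2\sum_n|\mu_n|^2J(\omega_n),&\delta&=\frac12\sum_n|\mu_n|^2\,\mathrm{Im}\,\mathcal K(\omega_n).
\end{aligned}\tag{13}
$$

Exchanging the labels $\pm$ reverses the sign of $D$. Whenever $D\neq0$, the labels are chosen so that $D>0$.

Set $z_\infty=D/\Gamma_1$, and let $\Theta_0$ be the polar angle of $\mathbf n_0$. The associated trajectory $\mathbf r_F$ is

$$
r_{F3}=z_\infty+(\cos\Theta_0-z_\infty)e^{-\Gamma_1t},\qquad r_{F\perp}=n_{0\perp}e^{(i\delta-\Gamma_2)t}.\tag{14}
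$$

Its direction is $\mathbf n_F(t)$, with polar angle $\Theta(t)$.

The GP depends on one further quantity, which couples the bath to the micromotion:

$$
\Lambda(\mathbf r)=\frac12\left\langle\mathbf W\cdot P_{\mathbf n}\left[(\mathbf m\cdot\mathbf n)\,\mathbf k+\frac{\mathbf m\times\mathbf l}{|\mathbf r|}\right]\right\rangle.\tag{15}
$$

The average is taken at fixed $\mathbf r$, and $\Lambda$ is proportional to $\alpha$.

## IV. RESULTS AND DISCUSSION

The formula valid at all times is presented first. It is then used to determine the lifetime of the GP, after which the protective amplitudes are located and the late-time phase is examined.

The constants in $O(\cdot)$ estimates in $\alpha$ or $\eta$ may depend on the drive, the shape of $J$, the temperature, the initial state and the overlap bound $c$ introduced below. They do not depend on $\alpha$ or on time.

### A. The geometric phase at all times

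For a direction $\mathbf n$ with polar angles $(\theta,\phi)$, let $\chi_{\mathbf n}=\cos\frac\theta2|+\rangle+e^{i\phi}\sin\frac\theta2|-\rangle$. Define $Z(t)=\langle\chi_{\mathbf n_0}|U(t)|\chi_{\mathbf n_F(t)}\rangle$ and

$$
G(t)=\arg Z(t)-\frac12\mathbf W\cdot\mathbf n_F+\int_0^t\left[-\frac E2\cos\Theta-\frac\delta2(1-\cos\Theta)+\Lambda(\mathbf r_F)\right]ds.\tag{16}
$$

**Theorem 1** (Appendix B). *Assume Eq. (9), $D>0$ and $\Theta_0<\pi$, and fix $c>0$. For sufficiently small $\alpha$, the exact Bloch vector never vanishes. For all $0\le t_1\le t_2$ with $|Z(t_1)|,|Z(t_2)|\ge c$,*

$$
\gamma_D(t_2)-\gamma_D(t_1)=G(t_2)-G(t_1)+O\!\left(\eta\Big[1+\alpha(t_2-t_1)+|E|\int_{t_1}^{t_2}(\sin\Theta+\eta)\,ds\Big]\right).\tag{17}
$$

The condition on $Z$ is needed because the GP is singular where the endpoint overlap vanishes. It is imposed only at the two endpoints.

The phase gained in the $N$th cycle is thus known to within $O(\eta)$, however large $N$ is. The total phase is known with vanishing error in the following ranges:

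- $t\ll\eta^{-1}$ in general;
- $t\ll\eta^{-2}$ if the qubit starts in $|+\rangle$;
- $t\ll(\alpha\eta)^{-1}$ if $E=0$.

For the Ohmic bath, the last two ranges extend far beyond the relaxation time.

### B. Lifetime of the phase and bath-independent protection

**Theorem 2** (Appendix C). *Assume Eq. (9).*

*(a) For every bath, coupling and pure initial state, let $gt<1$ and $\ell=-\ln(1-gt)$. If $\ell<2|Z_U(t)|$, then*

$$
|\Delta\gamma(t)|\le\arcsin\frac{\ell}{2|Z_U(t)|}+\Big(W_{\max}+\tfrac12|E|t\Big)\ell.\tag{18}
$$

*(b) Let $D>0$, $\Theta_0<\pi$ and $\eta=o(\sqrt\alpha)$. For $t=O(\alpha^{-1/2})$ with $|Z_U(t)|\ge c$,*

$$
\Delta\gamma(t)=-\frac E4\sin^2\Theta_0\,\big[D+(\Gamma_2-\Gamma_1)\cos\Theta_0\big]\,t^2+o(1).\tag{19}
$$

*(c) Let $D>0$, and suppose that $2\gamma_+$ lies at a distance $d>0$ from $2\pi\mathbb Z$. For every $\Theta_0<\pi$ close enough to $\pi$, there is an $x$ with the following property. For all small $\alpha$ and $N=\lfloor x/\alpha\rfloor$, one has $|\Delta\gamma|\ge d/4$ at $t=NT_D$ or at $t=(N+1)T_D$.*

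Equation (19) is the quantitative form of spectral steering. The bracket contains the Floquet frequencies, the matrix elements and the bath weights. For an undriven qubit at zero temperature, $E=\Delta$ and $D=\Gamma_1=2\Gamma_2$, and the known correction [6] is recovered.

The bracket vanishes on at most one circle of latitude. If $E\neq0$, almost every initial state therefore acquires a shift of order one at times of order $\alpha^{-1/2}$. An undriven qubit always falls in this class.

The prefactor $E$, however, can be tuned to zero without any knowledge of the bath. Equation (18) then bounds the shift by a constant times $gt$ while $gt$ is small. Among nonresonant drives, this leads to the main conclusion:

> The GP of all initial states is preserved for $t\ll\alpha^{-1}$ if and only if the two Floquet states have equal mean energies. No drive with a nonquantized AA phase preserves it for parametrically longer.

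As before, times at which the endpoint overlap nearly vanishes are excepted.

The mechanism is visible in Eq. (7). Relaxation tilts $\mathbf n$ at a rate of order $\alpha$, and the tilt is converted into phase by $\int\mathbf h\,du$. This integral grows as $Et$ in general, but it stays bounded when $E=0$. No decay rate has to be suppressed. The condition differs from that of dynamical sweet spots [21], which cancel the low-frequency dephasing coefficient $\zeta_0$.

At $E=0$ the AA phase equals $\pi\varepsilon/\Omega$, which by Eq. (9) is neither $0$ nor $\pi$. The protection is asymptotic, whereas that of Ref. [12] is exact. In exchange, it applies to nonquantized phases, to all initial states and at any temperature.

### C. Drive-amplitude dependence

It remains to show that a field coupled only to $\sigma_z$ can reach $E=0$. Take $f=A\cos\Omega t$ and $\kappa=A/\Omega$, and let $\mathcal J_n$ be the Bessel functions.

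**Theorem 3** (Appendix D). *For every $\Delta,\Omega>0$ there are infinitely many amplitudes that satisfy both $E=0$ and Eq. (9). They include a sequence with $\kappa_j-(j+\frac14)\pi\to0$. Moreover, for each positive root $\kappa_*$ of*

$$
\mathcal J_0(\kappa_*)=\kappa_*\mathcal J_1(\kappa_*)\tag{20}
$$

*and sufficiently small $\Delta/\Omega$, there is such an amplitude at $\kappa=\kappa_*+O(\Delta^2/\Omega^2)$. Its AA phases are $\pm\pi(\Delta/\Omega)\mathcal J_0(\kappa_*)+O(\Delta^3/\Omega^3)$.*

The first root is $\kappa_*\simeq1.256$, where $\mathcal J_0\simeq0.643$. It lies well below the first point of coherent destruction of tunneling [22], $\kappa\simeq2.405$. Along this branch the protected phase is tuned continuously by $\Delta/\Omega$. The high-frequency value agrees with the isolated-qubit AA phase of Ref. [19].

### D. Dependence on coupling strength and bath cutoff at late times

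Suppose that $\Gamma_1NT_D\ge2\ln\alpha^{-1}$. For all later times, $\Theta$ and $r_{F3}-z_\infty$ are $O(\alpha)$. At multiples of the period, $Z=\cos(\Theta_0/2)e^{i\varepsilon t/2}+O(\alpha)$. Since $W_3$ is periodic, Theorem 1 gives, for every $M\geq1$,

$$
\gamma_D\big((N+M)T_D\big)-\gamma_D(NT_D)=M\,(\gamma_++T_D\Lambda_\infty)+O(\eta+M\eta^2),\tag{21}
$$

where $\Lambda_\infty=\Lambda(z_\infty\mathbf e_3)$. The late-time phase per cycle is therefore independent of the initial state, and it is known through first order in $\alpha$.

At $\mathbf n=\mathbf e_3$, Eq. (15) becomes

$$
\Lambda_\infty=\tfrac12\,\mathrm{Re}\Big\langle\overline W_\perp\Big[\zeta k_\perp+\frac{i}{z_\infty}(\zeta l_\perp-l_3m_\perp)\Big]\Big\rangle .
$$

If $f$ is even, then $U(-t)$ is the complex conjugate of $U(t)$ in the $\sigma_z$ basis. The states $|\pm\rangle$ and all coefficients in Eq. (10) can then be taken real. Substituting $W_\perp=\sum_n h_ne^{i\omega_nt}/(i\omega_n)$ gives

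$$
\Lambda_\infty=-\frac12\sum_{n,p}\frac{h_{n+p}\,\mu_n\zeta_p}{\omega_{n+p}}\left[\mathrm{Im}\,\mathcal K(\omega_n)+\frac{\mathrm{Re}\,\mathcal L(\omega_n)-\mathrm{Re}\,\mathcal L(p\Omega)}{z_\infty}\right].\tag{22}
$$

The golden-rule values $J(\omega_n)$ enter only through $z_\infty$. The rest is dispersive, like the Lamb-shift correction to the adiabatic Berry phase [7], and involves bath modes far from every Floquet line. The late-time correction thus cannot be inferred from the spectral weight on those lines alone.

As $\alpha\to0$ in Eq. (21), the bath retains only one role. It selects one of the two AA phases through the sign of $D$, which does not depend on temperature. For weak driving at $\Omega=\Delta$ and smooth $J$, Appendix E shows that one Floquet state has

$$
\gamma_{\rm AA}=\pi-\frac{\pi A}{8\Delta}+O(A^2),\qquad D=\frac{\pi A}{16\Delta}\big[2\Delta J'(\Delta)-J(\Delta)\big]+O(A^2),\tag{23}
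$$

while the other has the opposite values.

For the Ohmic bath, the bracket equals $J(\Delta)(1-2\Delta/\omega_c)$. For fixed $\omega_c\ne2\Delta$ and small $A>0$, the weak-coupling limit of the late-time phase per cycle is therefore

$$
\pi-\operatorname{sgn}(\omega_c-2\Delta)\,\frac{\pi A}{8\Delta}+O(A^2).\tag{24}
$$

Bath-controlled population inversion is well known [23,24]. Here it produces a jump in the GP that remains finite as $\alpha\to0$.

The threshold separates the cutoff $\omega_c=\Delta$, which behaved exceptionally in Ref. [10], from the other cutoffs used there. Those simulations are not in the asymptotic regime of Eq. (24), so no quantitative comparison is claimed.

## V. SUMMARY AND OUTLOOK

The qualitative picture of Floquet spectral steering has been replaced by a formula with an error estimate valid at all times. The formula shows that the sensitivity of the GP is controlled by the mean-energy splitting of the Floquet states. Tuning this splitting to zero extends the lifetime of the phase from $\alpha^{-1/2}$ to the optimal $\alpha^{-1}$. The tuning is the same for all baths, and a monochromatic field achieves it at any frequency.

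The results have several limits. Apart from Lemma 1 and Eqs. (7) and (18), the statements about the bath are weak-coupling statements. The constants in Theorem 1 are not uniform near $D=0$ or near violations of Eq. (9), which include exact quasienergy crossings. For $E\ne0$ and a generic initial state, the theorem controls each cycle during relaxation, but not the total phase modulo $2\pi$. No measurement scheme is proposed.

Natural next steps are tensor-network tests near $\kappa\simeq1.256$ at finite coupling, and the design of waveforms that minimize $W_{\max}$ subject to $E=0$.

## APPENDIX A: BOUNDS ON THE REDUCED DYNAMICS

The argument follows the idea of Ref. [13], with the trivial bound on the trace distance added at long delays.

Write $\sigma(t)=\mathbf m(t)\cdot\boldsymbol\sigma$, which is unitary. Let $\iota$ be a finite list of insertions $(u,L)$ or $(u,R)$. Evolve the total state, multiplying it at each listed time $u$ by $\sigma(u)$ from the left or right, and trace out the bath at a later time $t$. Call the result $X_\iota(t)$. All factors are unitary, so $\|X_\iota\|_1\le1$. The empty list gives $\rho$.

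By Wick's theorem, the Dyson series of $X_\iota$ converges absolutely, with its term of order $2n$ bounded by $[C(0)t^2/2]^n/n!$. This also justifies the continuum limit of the bath. Differentiating the series and contracting the last bath operator gives

$$
\dot X_\iota(t)=-\frac14\int_0^tdv\,\Big[\sigma(t),\;C(t-v)X_{\iota,(v,L)}(t)-\overline{C(t-v)}X_{\iota,(v,R)}(t)\Big].\tag{A1}
$$

Hence $\|\dot X_\iota\|_1\le g$ for every list. In particular, $|\dot{\mathbf r}|=\|\dot\rho\|_1\le g$.

Now $X_{(v,L)}(v)=\sigma(v)\rho(v)$, and both $X_{(v,L)}$ and $\rho$ move with speed at most $g$. Therefore

$$
\|X_{(v,L)}(t)-\sigma(v)\rho(t)\|_1\le2\min\{1,g(t-v)\}.
$$

The same holds for right insertions. Making these replacements in Eq. (A1) for $\rho$ costs at most

$$
2\int_0^t|C(\tau)|\min(1,g\tau)\,d\tau\le2g\min(\eta,gt).
$$

The remaining integrand is

$$
-\tfrac14\big[\sigma(t),\,C'[\sigma(v),\rho]+iC''\{\sigma(v),\rho\}\big]=\tfrac12\big[C'\,\mathbf m(t)\times(\mathbf m(v)\times\mathbf r)+C''\,\mathbf m(t)\times\mathbf m(v)\big]\cdot\boldsymbol\sigma .
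$$

This proves Lemma 1. ∎

## APPENDIX B: DERIVATION OF THE TIME-UNIFORM FORMULA

**1. Averaged equation.** Extending the integrals in Eq. (5) to infinity gives

$$
\dot{\mathbf r}=\mathsf M(t)\mathbf r+\mathbf v(t)+\boldsymbol\xi',\qquad \mathsf M\mathbf r=(\mathbf m\cdot\mathbf r)\mathbf k-(\mathbf m\cdot\mathbf k)\mathbf r,\qquad\mathbf v=\mathbf m\times\mathbf l.\tag{B1}
$$

Here $|\boldsymbol\xi'|\le2g\eta+2q(t)$, with $q(t)=\int_t^\infty|C|\,d\tau$. Exchanging the order of integration shows that, for any $\Gamma>0$,

$$
\int_0^te^{-\Gamma(t-s)}q(s)\,ds\le\max(1,g/\Gamma)\,\eta,\qquad\int_{t_1}^{t_2}q\,ds\le[1+g(t_2-t_1)]\,\eta.\tag{B2}
$$

The coefficients $\mathsf M$ and $\mathbf v$ are quasiperiodic and proportional to $\alpha$. Indeed,

$$
k_\perp=\sum_n\mu_n\mathcal K(\omega_n)e^{i\omega_nt},\qquad k_3=\sum_n\zeta_n\mathcal K(n\Omega)e^{in\Omega t},
$$

and $\mathbf l$ has the same form with $\mathcal L$ in place of $\mathcal K$.

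Use $\mathbf a\cdot\mathbf b=a_3b_3+\mathrm{Re}(\bar a_\perp b_\perp)$ and $v_3=\mathrm{Im}(\bar m_\perp l_\perp)$. Terms carrying $e^{\pm i\varepsilon t}$ or $e^{\pm2i\varepsilon t}$ average to zero by Eq. (9). The averaged equation is then

$$
\dot r_3=-\Gamma_1r_3+D,\qquad\dot r_\perp=(i\delta-\Gamma_2)r_\perp .
$$

Its solution is $\mathbf r_F$, and $\|e^{\langle\mathsf M\rangle t}\|\le e^{-\Gamma_1t/2}$.

**2. Uniform control of the state.** Write $\mathsf M=\langle\mathsf M\rangle+\dot{\mathsf N}$ and $\mathbf v=\langle\mathbf v\rangle+\dot{\mathbf u}$, with $\mathsf N,\mathbf u=O(\alpha)$. The vector $\mathbf y=\mathbf r-\mathbf r_F-\mathsf N\mathbf r-\mathbf u$ obeys

$$
\dot{\mathbf y}=\langle\mathsf M\rangle\mathbf y+\boldsymbol\xi'+\langle\mathsf M\rangle(\mathsf N\mathbf r+\mathbf u)-\mathsf N\dot{\mathbf r}.
$$

The last two terms are $O(\alpha^2)$, and $\mathbf y(0)=O(\alpha)$. Since $\Gamma_1$ is a positive multiple of $\alpha$, variation of constants and Eq. (B2) give

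$$
\sup_{t\ge0}|\mathbf r-\mathbf r_F|=O(\eta).\tag{B3}
$$

The curve $\mathbf r_F$ depends on time only through $\alpha t$. It never meets the half-axis $r_\perp=0$, $r_3\le0$, and it converges to $z_\infty\mathbf e_3$. Its distance from that half-axis is therefore bounded below, independently of $\alpha$.

For small $\alpha$ the same is true of $\mathbf r$. Consequently, $\mathbf n-\mathbf n_F=O(\eta)$ and $\dot{\mathbf n},\dot{\mathbf n}_F=O(\alpha)$. Moreover, the gauge $\chi=\chi_{\mathbf n}$ is smooth along both curves.

**3. The phase.** Use this gauge in Eq. (6), substitute Eq. (11), and set $L=t_2-t_1$. There are four contributions.

*Overlap.* At each endpoint the overlap equals $Z+O(\eta)$. Its argument is therefore $\arg Z+O(\eta)$.

*Mean energy.* Taylor's theorem gives $n_3-\cos\Theta=O(\eta\sin\Theta+\eta^2)$. Thus $-\frac E2\int n_3$ reproduces the $E$ term of Eq. (16), with the last error in Eq. (17).

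*Connection.* One has $i\langle\chi|\dot\chi\rangle=\mathbf a(\mathbf n)\cdot\dot{\mathbf n}$, where $\mathbf a=(n_2,-n_1,0)/[2(1+n_3)]$. With $\mathbf d=\mathbf n-\mathbf n_F$,

$$
\int\big[\mathbf a(\mathbf n)\cdot\dot{\mathbf n}-\mathbf a(\mathbf n_F)\cdot\dot{\mathbf n}_F\big]=\int[\mathbf a(\mathbf n)-\mathbf a(\mathbf n_F)]\cdot\dot{\mathbf n}+\big[\mathbf a(\mathbf n_F)\cdot\mathbf d\big]_{t_1}^{t_2}-\int\mathbf d\cdot\frac{d\,\mathbf a(\mathbf n_F)}{ds}.
$$

The right side is $O(\eta+\alpha\eta L)$. Along the reference curve, $\mathbf a(\mathbf n_F)\cdot\dot{\mathbf n}_F=-\frac\delta2(1-\cos\Theta)$.

*Micromotion.* Integration by parts gives

$$
-\frac12\int\dot{\mathbf W}\cdot\mathbf n=-\frac12\big[\mathbf W\cdot\mathbf n\big]_{t_1}^{t_2}+\frac12\int\mathbf W\cdot\frac{P_{\mathbf n}\dot{\mathbf r}}{|\mathbf r|}.
$$

Replacing $\mathbf n$ by $\mathbf n_F$ in the boundary term costs $O(\eta)$. Insert Eq. (B1) into the integral. By Eq. (B2), $\boldsymbol\xi'$ contributes $O(\eta+\alpha\eta L)$.

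What remains is the expression averaged in Eq. (15). It is a finite sum $\sum_jF_j(s)\Phi_j(\mathbf r(s))$, with $F_j=O(\alpha)$ quasiperiodic and $\Phi_j$ smooth for $\mathbf r\neq0$. Write $F_j=\langle F_j\rangle+\dot p_j$ with $p_j=O(\alpha)$. Then

$$
\int\dot p_j\Phi_j=\big[p_j\Phi_j\big]_{t_1}^{t_2}-\int p_j\,\nabla\Phi_j\cdot\dot{\mathbf r}=O(\alpha+\alpha^2L).
$$

The averaged terms give $\int\Lambda(\mathbf r)=\int\Lambda(\mathbf r_F)+O(\alpha\eta L)$.

Adding the four contributions proves Theorem 1. ∎

## APPENDIX C: LIFETIME ESTIMATES

**(a)** Lemma 1 gives $|\mathbf r(s)|\ge1-gs$, so $\int_0^t|\dot{\mathbf n}|\,ds\le\ell$. In the parallel-transport gauge it follows that $\|\chi(t)-\chi_0\|\le\ell/2$. The first term of Eq. (7) is thus at most $\arcsin[\ell/(2|Z_U|)]$ in modulus. The second term is bounded using $|\int_s^t\mathbf h\,du|\le|E|t+2W_{\max}$.

**(b)** Apply Theorem 1 with $t_1=0$. Its error is $O(\eta+\eta t)=o(1)$. Since $\mathbf n_F-\mathbf n_0=O(\alpha t)$,

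$$
G(t)-G(0)=\gamma_U(t)-\frac E2\int_0^t(\cos\Theta-\cos\Theta_0)\,ds+O(\alpha t).
$$

Equation (14) gives

$$
\cos\Theta-\cos\Theta_0=\sin^2\Theta_0\,[D+(\Gamma_2-\Gamma_1)\cos\Theta_0]\,s+O(\alpha^2s^2).
$$

Integration yields Eq. (19), because $\alpha t$ and $\alpha^2t^3$ both tend to zero.

**(c)** As $\Theta_0\to\pi$, the increment of $\gamma_U$ over the $N$th cycle tends to $-\gamma_+$, uniformly in $N$. Fix $\Theta_0$ so that the deviation is below $d/4$.

By Eqs. (14) and (17), the increment of $\gamma_D$ over cycle $N=\lfloor x/\alpha\rfloor$ differs from $\gamma_+$ by less than $d/4$ once $x$ is large and $\alpha$ is small. The overlap condition holds because $|Z|\to\cos(\Theta_0/2)$ at those times.

During that cycle, $\Delta\gamma$ therefore moves by a circular distance of at least $d/2$. At one of the two endpoints its modulus is at least $d/4$. ∎

## APPENDIX D: EXISTENCE OF PROTECTIVE AMPLITUDES

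Set $\Omega=1$ and $\phi(t)=\kappa\sin t$. The first column $(a,b)$ of $e^{-i\phi\sigma_z/2}U(t)$ in the $\sigma_z$ basis obeys

$$
\dot a=\tfrac{i\Delta}2e^{-i\phi}b,\qquad\dot b=\tfrac{i\Delta}2e^{i\phi}a,\qquad a(0)=1,\quad b(0)=0.
$$

Because $H_S(t+\pi)=\sigma_xH_S(t)\sigma_x$, one has $U(2\pi)=Q^2$ with $Q=\sigma_xU(\pi)$. The unitary $Q$ has determinant $-1$, so its eigenvalues can be written as $e^{i\pi\varepsilon/2}$ and $-e^{-i\pi\varepsilon/2}$. Taking the trace gives

$$
\sin(\pi\varepsilon/2)=S(\Delta,\kappa)\equiv\mathrm{Im}\,b(\pi).
$$

Equation (9) holds whenever $0<|S|<1/\sqrt2$.

By the Hellmann–Feynman relation for quasienergies [19,25], $E=d\varepsilon/d\lambda$ under the rescaling $H_S\to\lambda H_S$, evaluated at $\lambda=1$. Hence

$$
\tfrac\pi2\cos(\pi\varepsilon/2)\,E=(\Delta\partial_\Delta+\kappa\partial_\kappa)S.\tag{D1}
$$

**Arbitrary $\Delta$.** Let $I(t)=\int_0^te^{i\phi}ds$. The interval $[0,\pi]$ splits into three pieces, on each of which $|\cos t|$ or $|\sin t|$ is at least $1/\sqrt2$. Van der Corput's lemma [26] then gives $I=O(\kappa^{-1/2})$, uniformly on $[0,\pi]$.

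Integration by parts gives

$$
b(t)=\tfrac{i\Delta}2\Big[I(t)a(t)-\int_0^tI\dot a\,ds\Big].
$$

Since $|\dot a|\le\Delta/2$, this shows that $b=O(\kappa^{-1/2})$. Then $\dot a$ and $a-1$ are also $O(\kappa^{-1/2})$. A second use of the same identity yields

$$
S=\tfrac{\pi\Delta}2\mathcal J_0(\kappa)+O(\kappa^{-1})=\Delta\sqrt{\tfrac{\pi}{2\kappa}}\cos\!\big(\kappa-\tfrac\pi4\big)+O(\kappa^{-1}).
$$

Fix $0<w<\pi/2$ and consider the window $|\kappa-(j+\frac14)\pi|\le w$ for large $j$. There $(-1)^jS$ is positive and small, so Eq. (9) holds. Its value at the center exceeds both end values by at least a constant times $j^{-1/2}$.

By the mean value theorem, $\kappa\partial_\kappa S$ takes values of both signs in the window, with magnitude at least a constant times $j^{1/2}$. Duhamel's formula gives $|\partial_\Delta S|\le\pi/2$. The right side of Eq. (D1) therefore changes sign, and $E$ vanishes somewhere in the window. Since $w$ is arbitrary, the first claim follows.

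**High frequency.** The Dyson series of $b$ contains only odd powers of $\Delta$. Thus $S/\Delta$ is analytic in $(\Delta^2,\kappa)$ and equals $\frac\pi2\mathcal J_0$ at $\Delta=0$. The right side of Eq. (D1), divided by $\pi\Delta/2$, is

$$
\mathcal J_0-\kappa\mathcal J_1+O(\Delta^2).
$$

The functions $\mathcal J_0$ and $\mathcal J_1$ have no common zero, so neither vanishes at a root of Eq. (20). The derivative of $\mathcal J_0-\kappa\mathcal J_1$ at such a root is $-(1+\kappa_*^2)\mathcal J_1(\kappa_*)\ne0$.

The implicit function theorem gives the stated amplitude. There $\varepsilon=\Delta\mathcal J_0(\kappa_*)+O(\Delta^3)$, and Eq. (12) gives the AA phase. ∎

## APPENDIX E: WEAK RESONANT DRIVING

Let $\Omega=\Delta$, $\vartheta=\Delta t$ and $\lambda=A/(2\Delta)$. In the frame $e^{i\vartheta\sigma_x/2}$, the coupling operator and the Hamiltonian are

$$
X=\cos\vartheta\,\sigma_z-\sin\vartheta\,\sigma_y,\qquad H'=-\tfrac A4\big[\sigma_z+\cos2\vartheta\,\sigma_z-\sin2\vartheta\,\sigma_y\big].
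$$

For small $\lambda$, Floquet perturbation theory converges. The oscillating part of $H'$ is removed by $e^{-iK}$, with

$$
K=-\tfrac\lambda4(\sin2\vartheta\,\sigma_z+\cos2\vartheta\,\sigma_y)+O(\lambda^2).
$$

This leaves

$$
H_{\rm eff}=-\tfrac A4\big(\sigma_z+\tfrac\lambda4\sigma_x\big)+O(\lambda^3\Delta),\qquad e^{iK}Xe^{-iK}=X+\tfrac\lambda2\cos\vartheta\,\sigma_x+O(\lambda^2).
$$

Take the Floquet axis along $\hat z+\frac\lambda4\hat x$, with transverse axes $-\hat y$ and $\hat x-\frac\lambda4\hat z$. Then $\varepsilon=\Delta+A/2+O(A^3)$, which satisfies Eq. (9). Also,

$$
m_\perp=e^{i(\varepsilon-\Delta)t}\big[\sin\vartheta+\tfrac{i\lambda}4\cos\vartheta+O(\lambda^2)\big].
$$

The two leading lines lie at $A/2\pm\Delta$, with weights $\frac14\mp\frac\lambda8$. Therefore

$$
D=\frac\pi2\Big[\big(\tfrac14-\tfrac\lambda8\big)J\big(\Delta+\tfrac A2\big)-\big(\tfrac14+\tfrac\lambda8\big)J\big(\Delta-\tfrac A2\big)\Big]+O(A^2).
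$$

In this Floquet state, the time average of the expectation of $\sigma_x$ is $\lambda/4+O(\lambda^2)$, and $\zeta=\cos\vartheta+O(\lambda)$. Hence

$$
E=\frac{\Delta\lambda}4+\frac A2+O(A^2)=\frac{5A}8+O(A^2).
$$

Expanding $D$ and using Eq. (12) gives Eq. (23). ∎
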